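# Truthful Approximation of Nash Bargaining: A Constant for One-Sided Matching and a Tight 1/e for Divisible Goods

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a truthful mechanism without money that matches $n$ agents to $n$ items and guarantees every agent a constant fraction of her Nash bargaining utility. The approximation ratio is at most $26$, and at most $4e+o(1)$. The best previous bound was $O(2^{2\sqrt{\log n}})$. We also prove a lower bound of $e-o(1)$.

Extending the lower bound to divisible goods, we show that the $1/e$ guarantee of the Partial Allocation mechanism is optimal, even for additive valuations. This closes the gap between $1/e$ and $1/2$ left open by Cole, Gkatzelis and Goel in 2013.

## 1. Introduction

### The problems and the best previous results

**One-sided matching.** There are $n$ agents and $n$ items. Agent $i$ has private values $v_i\in\mathbb R_{\ge0}^n$. A mechanism outputs a lottery over perfect matchings. It is *truthful* if reporting $v_i$ always maximizes agent $i$'s expected utility.

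The benchmark is the Nash bargaining solution whose disagreement point is a uniformly random matching. A mechanism has *ratio* $\beta$ if, on every profile, every agent's expected utility is at least $1/\beta$ times her benchmark utility.

Abebe, Cole, Gkatzelis and Hartline [1] introduced this problem. They showed that every ordinal mechanism has ratio at least $n-1$, and gave a truthful cardinal mechanism with ratio $O(2^{2\sqrt{\log n}})$. Their analysis bounds how much an agent's benchmark utility can fall when other agents are removed. They showed that it can fall by a factor $\Omega(2^{\sqrt{\log n}/2})$, so that analysis cannot give a constant.

**Divisible goods.** Here $n$ additive agents share any number of divisible goods, each in unit supply, and goods may be discarded. The benchmark is the *proportionally fair* (PF) allocation, which maximizes the product of the utilities. Let $\rho_n$ be the supremum of the fractions of PF utility that a truthful mechanism can guarantee to every agent.

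Cole, Gkatzelis and Goel [3] proved
$$
\Big(1-\frac1n\Big)^{n-1}\le\rho_n\le\frac{n+1}{2n}.
$$
The left side is achieved by their Partial Allocation (PA) mechanism. Closing the gap, which tends to $[1/e,\,1/2]$, is the first open problem in their paper.

To my knowledge, neither the bound of [1] nor the asymptotic bounds of [3] have since been improved.

### New results

**Theorem 1.** For every $n$ there is a truthful one-sided matching mechanism with ratio at most $26$. As $n\to\infty$, its ratio is at most $4e+O(n^{-1/2})$.

**Theorem 2.** Every truthful one-sided matching mechanism has ratio at least $e-o(1)$, even if it may leave agents unmatched.

**Theorem 3.** $\lim_{n\to\infty}\rho_n=1/e$. The impossibility also holds for randomized mechanisms whose truthfulness and guarantee hold only in expectation.

### The idea and its sources

Our mechanism shares its general form with the method of Bu and Tao [2] for truthful, almost envy-free allocation. They design only the marginal probabilities, as a truthful perturbation of equal division, and decompose them into a lottery afterwards. In their three-agent rule, one agent is held at equal division while the other two trade.

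We hold one agent $k$ at equal division and let the other $n-1$ agents bargain. To make their trades truthful, we shrink them by PA fractions [3]. As in [1], we halve the trades and pad with the uniform lottery. The shrunken trades no longer balance, and agent $k$ absorbs the difference. She acts like the "sink" agent used to balance VCG payments [4, 5].

For a fixed $k$ this is infeasible, since she may be asked to supply far more of an item than she holds. But only the marginals need to be feasible, and the *average over $k$* is doubly stochastic. We can therefore exclude one agent at a time, whereas [1] excludes half of the agents. The main step of the analysis shows that excluding one agent costs only a constant factor on average.

## 2. Preliminaries

Let $N=\{1,\dots,n\}$ with $n\ge2$. A *lottery* is a probability vector on the items. Write $U=(1/n,\dots,1/n)$ and $o_i=v_i\cdot U$. Vector inequalities are entrywise.

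For $S\subseteq N$, let $P(S)$ be the set of families of lotteries $(y_l)_{l\in S}$ with $\sum_{l\in S}y_l=|S|\,U$. Thus $P(N)$ is the set of doubly stochastic matrices. By the Birkhoff–von Neumann theorem, each such matrix gives the marginals of a lottery over perfect matchings.

Call agent $l$ *indifferent* if $v_l$ is constant. Her *score* for a lottery $y$ is
$$
G_l(y)=\begin{cases}v_l\cdot(y-U)&\text{if $l$ is not indifferent,}\\ 1&\text{if $l$ is indifferent.}\end{cases}
$$
A *Nash bargaining solution for $S$* maximizes $\prod_{l\in S}G_l(y_l)$ over those $y\in P(S)$ whose scores are all nonnegative. The benchmark $x^*$ is a solution for $N$. This is the definition in [1], with the identically zero factors of indifferent agents omitted.

**Lemma 4.**

(a) Either some $y\in P(S)$ has all scores positive, or every $y\in P(S)$ with nonnegative scores has all scores zero.

(b) For each $i\in S$, some $y\in P(S)$ has $G_l(y_l)>0$ for all $l\in S\setminus\{i\}$.

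*Proof.* Let $w_l$ be the unit vector in the direction of $v_l-o_l\mathbf 1$, with $w_l=0$ if $l$ is indifferent. Let $\bar w$ be the average of the $w_l$ over $S$. For small $\eta>0$, the lotteries $y_l=U+\eta(w_l-\bar w)$ form an element of $P(S)$.

The score of a non-indifferent agent $l$ is a positive multiple of $1-w_l\cdot\bar w$. This is positive unless all the $w_l$ are the same unit vector. In that case $\sum_lw_l\cdot(y_l-U)=0$ throughout $P(S)$, which gives the second alternative in (a).

For (b), apply the same construction with $v_i$ replaced by a constant vector. ∎

Benchmark utilities are unique. In the first case of (a) this follows from strict concavity of the logarithm, and in the second case they equal $o_l$.

## 3. The mechanism

For each $k\in N$, compute the following without looking at agent $k$'s report.

1. Let $s^k$ be a Nash bargaining solution for $N\setminus\{k\}$.
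2. For each $i\ne k$, let $\Phi_i^k(y)=\prod_{l\ne i,k}G_l(y_l)$. Let $M_i^k$ be its maximum over those $y\in P(N\setminus\{k\})$ with $G_l(y_l)\ge0$ for all $l\ne i,k$. By Lemma 4(b), $M_i^k>0$.
3. Define the shrunken trade
$$
T_i^k=f_i^k\,(s_i^k-U),\qquad\text{where } f_i^k=\Phi_i^k(s^k)/M_i^k\in[0,1].
$$

Output a lottery over perfect matchings with marginals
$$
x_i=U+\frac1{2(n-1)}\sum_{k\ne i}\big(T_i^k-T_k^i\big).\tag{1}
$$

**Lemma 5.** The matrix (1) is doubly stochastic and the mechanism is truthful. Under truthful reporting, $v_i\cdot T_i^k\ge0$ and
$$
v_i\cdot x_i\ \ge\ \frac12\cdot\frac1{n-1}\sum_{k\ne i}\big(o_i+v_i\cdot T_i^k\big).\tag{2}
$$

*Proof.* The entries of each trade sum to zero, so every row of $x$ sums to one. The trades cancel when (1) is summed over $i$, so every column sums to one. Moreover,
$$
\sum_{k\ne i}T_i^k\ge-(n-1)U,\qquad
\sum_{k\ne i}T_k^i\le\sum_{k\ne i}s_k^i=(n-1)U.
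$$
Together these give $x_i\ge0$. The second inequality and $v_i\ge0$ give (2).

The vectors $T_k^i$ do not depend on $i$'s report. For truthfulness it therefore suffices to show that reporting $v_i$ maximizes each $v_i\cdot T_i^k$. If $i$ is indifferent, this quantity is always zero. Otherwise it equals
$$
G_i(s_i^k)\,\Phi_i^k(s^k)\big/M_i^k,
$$
where $G_i$ is her true score. Neither the function $\Phi_i^k$ nor the number $M_i^k$ depends on her report.

A truthful report makes $s^k$ maximize the numerator among allocations with nonnegative scores, and this maximum is nonnegative. Any other report yields either another such allocation, or one with $G_i<0$ and hence a nonpositive numerator. ∎

## 4. Proof of Theorem 1

For $n\le25$, use equal division. It has ratio at most $n$ because $x_i^*\le nU$. For $n\ge26$, use the mechanism of Section 3.

By (2), every agent gets at least $o_i/2$. This handles indifferent agents and the second case of Lemma 4(a). So assume that all benchmark scores are positive, and fix a non-indifferent agent $i$. Put
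$$
h_l=\frac{G_l}{G_l(x_l^*)},\qquad g=G_i(x_i^*),\qquad \tau=\frac{o_i}{g}.
$$
Agent $i$'s benchmark utility is $g(1+\tau)$. Each $h_l$ is affine, with $h_l(x_l^*)=1$ and $h_l(U)\ge0$. Also $h_i(U)=0$, and $h_i\ge-\tau$ on all lotteries.

### 4.1 Prices

Moving slightly from $x^*$ towards any $y\in P(N)$ keeps all scores positive. First-order optimality therefore gives
$$
\sum_lh_l(y_l)\le n\qquad\text{for all }y\in P(N).\tag{3}
$$
So $x^*$ solves a linear assignment problem of value $n$. By LP duality, there are $p\in\mathbb R^n$ and numbers $q_l$ such that
$$
h_l(y)\le p\cdot y+q_l\ \text{ for every lottery }y,\qquad p\cdot x_l^*+q_l=1.\tag{4}
$$
Shifting $p$ and $q$ by opposite constants, we may assume $p\cdot U=0$. Then $q_l\ge h_l(U)\ge0$ and $\sum_lq_l=n$.

Define $c_{lk}=1+q_l-h_l(x_k^*)$. This measures how much agent $l$ dislikes $k$'s benchmark lottery. From (4) and $\sum_kx_k^*=nU$,
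$$
c_{lk}\ge q_k\ge0,\qquad c_{ll}=q_l,\qquad \sum_{k\in N}c_{lk}\le n(1+q_l).\tag{5}
$$

### 4.2 One good allocation without $k$ suffices

Fix $k\ne i$ and write $H(y)=\prod_{l\ne i,k}h_l(y_l)$.

**Lemma 6.** Suppose $y\in P(N\setminus\{k\})$ has nonnegative scores and $h_i(y_i)\le1$. For every $\lambda\in(0,1)$,
$$
\frac{o_i+v_i\cdot T_i^k}{g}\ \ge\ \lambda(1-\lambda)\tau+\lambda\,h_i(y_i)\,\big(e^{q_k-2}H(y)\big)^{\lambda}.
$$

*Proof.* By (4), every $y'\in P(N\setminus\{k\})$ satisfies $\sum_{l\ne k}h_l(y'_l)\le n-q_k$. If the factors of $H(y')$ are nonnegative, the inequality $a\le e^{a-1}$ gives
$$
H(y')\le\exp\big(2-q_k-h_i(y'_i)\big).
$$
Hence $\xi:=(e^{q_k-2}H(y))^\lambda\le1$. Also, if $z$ attains $M_i^k$, then $0<H(z)\le e^{2-q_k+\tau}$.

Now take $y'=\lambda y+(1-\lambda)z$. Weighted AM–GM, applied to each factor, gives
$$
\frac{H(y')}{H(z)}\ge\Big(\frac{H(y)}{H(z)}\Big)^\lambda\ge\xi e^{-\lambda\tau}.
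$$
Moreover $h_i(y'_i)\ge\zeta:=\lambda h_i(y_i)-(1-\lambda)\tau$. We claim that
$$
\frac{v_i\cdot T_i^k}{g}=\frac{h_i(s_i^k)H(s^k)}{H(z)}\ge\zeta\,\xi e^{-\lambda\tau}.
$$
If $\zeta\le0$, this holds because the left side is nonnegative. If $\zeta>0$, then $y'$ has nonnegative scores, and the claim follows from the optimality of $s^k$.

Finally, use $1-\lambda\tau\le e^{-\lambda\tau}\le1$ and $h_i(y_i),\xi\in[0,1]$ to get
$$
\zeta\,\xi e^{-\lambda\tau}\ge\lambda h_i(y_i)\xi-\lambda^2\tau-(1-\lambda)\tau.
$$
Adding $\tau$ proves the lemma. ∎

### 4.3 Constructing the allocation

When $k$ is held at $U$, the other agents must absorb her benchmark lottery. Spreading it evenly could give some of them negative scores. We give less of it to the agents who dislike it more.

**Lemma 7.** Let $A\subseteq N\setminus\{i,k\}$ have size $m\ge1$, and suppose $\gamma:=\frac1m\sum_{l\in A}c_{lk}<m$. Then some $y\in P(N\setminus\{k\})$ has positive scores and satisfies
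$$
e^{-1/(m-\gamma)}\le h_i(y_i)\le1,\qquad
\ln H(y)\ge\sum_{l\in A}\ln\Big(1+\frac{q_l}n\Big)-\frac{n-2-m+m\gamma}{m-\gamma}.
$$

*Proof.* Consider $\sum_{l\in A}1/(\theta+c_{lk})$ as a function of $\theta$. It is at most $1$ at $\theta=m$. By convexity it is at least $1$ at $\theta=m-\gamma$. Choose $\theta\in[m-\gamma,m]$ at which it equals $1$.

Put $b_l=\theta/(\theta+c_{lk})$ for $l\in A$, and $b_l=0$ otherwise. Then $b_l\in[0,1]$ and $\sum_lb_l=\theta$. For $l\ne k$, define the lottery
$$
y_l=\frac{\theta x_l^*+b_lx_k^*+(1-b_l)U}{\theta+1}.
$$
The numerators sum to
$$
\theta(nU-x_k^*)+\theta x_k^*+(n-1-\theta)U=(\theta+1)(n-1)U,
$$
so $y\in P(N\setminus\{k\})$.

For $l\notin A$ we have $h_l(y_l)\ge\theta/(\theta+1)\ge e^{-1/\theta}$, and the first inequality is an equality for $l=i$. For $l\in A$, using $\theta=b_l(\theta+c_{lk})$,
$$
h_l(y_l)\ge\frac{\theta+b_l(1+q_l-c_{lk})}{\theta+1}
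=b_l\Big(1+\frac{q_l}{\theta+1}\Big)
\ge e^{-c_{lk}/\theta}\Big(1+\frac{q_l}n\Big).
$$
Multiply these bounds and use $\theta\ge m-\gamma$. ∎

Lemmas 6 and 7 together give
$$
\frac{o_i+v_i\cdot T_i^k}{g}\ge\lambda(1-\lambda)\tau+Z_k,\tag{6}
$$
where
$$
Z_k=\lambda\exp\left(-\lambda\Big[2-q_k-\sum_{l\in A}\ln\Big(1+\frac{q_l}n\Big)\Big]-\frac{1+\lambda(n-2-m+m\gamma)}{m-\gamma}\right).
$$
If $\gamma\ge m$, set $Z_k=0$. Inequality (6) still holds, because its left side is at least $\tau$. It remains to average over $k$.

### 4.4 The bound 26

Take $\lambda=1/4$ and $A=N\setminus\{i,k\}$, so that $m=n-2$. Write $\gamma_k$ for the corresponding $\gamma$. By (5),
$$
\sum_{k\ne i}m\gamma_k\le\sum_{l\ne i}\big(n+(n-1)q_l\big)\le2n(n-1).
$$
So the average of $\gamma_k$ over $k\ne i$ is at most $2n/m$.

Dropping the nonnegative terms that involve $q$ gives $Z_k\ge\psi(\gamma_k)$, where
$$
\psi(\gamma)=\frac14\exp\Big(-\frac12-\frac{1+m\gamma/4}{m-\gamma}\Big)\quad\text{for }\gamma<m,
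$$
and $\psi(\gamma)=0$ for $\gamma\ge m$.

Up to a positive constant factor, $\psi$ equals $e^{-\kappa/u}$ with $u=m-\gamma$ and $\kappa=1+m^2/4$. Extended by zero to $u\le0$, this function of $u$ is nondecreasing and convex on $u\le\kappa/2$. Since $m\ge8$, we have $m\le\kappa/2$. Hence $\psi$ is nonincreasing and convex on $[0,\infty)$.

By Jensen's inequality and $n\ge26$, the average of $Z_k$ is at least
$$
\psi(2n/m)=\frac14\exp\left(-\frac12-\frac{1/2+1/n}{1-2/n-2/(n-2)}\right)
\ge\frac14e^{-1/2-84/131}>\frac1{13}.
$$
By (2) and (6),
$$
v_i\cdot x_i\ge\frac g2\Big(\frac{3\tau}{16}+\frac1{13}\Big)\ge\frac{g(1+\tau)}{26}.
$$

### 4.5 The bound $4e+O(n^{-1/2})$

All implied constants here are absolute. Let $L=\{l\ne i:q_l\le\sqrt n\}$, so that $|L|\ge n-1-\sqrt n$. Define
$$
Q=\frac1n\sum_{l\in L}q_l,\qquad
C_k=\frac1n\sum_{l\in L}c_{lk},\qquad
D_k=2-Q+C_k-\frac{|L|}{n}q_k.
$$
We have $Q\le1$, and (5) gives $D_k\ge1$. By (5) again, the average of $C_k$ over $k\in N$ is at most $|L|/n+Q\le2$. Since the $q_k$ average to $1$, the average of $D_k$ is at most $2$.

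Call $k$ *good* if $k\ne i$ and $C_k\le\sqrt n$. All but at most $2\sqrt n+1$ agents are good. For good $k$, take $\lambda=1/2$ and $A=L\setminus\{k\}$. Then $m\gamma\le nC_k$, and both $m$ and $m-\gamma$ are $n-O(\sqrt n)$. Also
$$
\sum_{l\in A}\ln(1+q_l/n)\ge Q-2n^{-1/2}.
$$
Substituting into the definition of $Z_k$,
$$
Z_k\ge\frac12\exp\Big(-\frac{D_k}2-O\Big(\frac{1+C_k}{\sqrt n}\Big)\Big).
$$
Both $C_k$ and $D_k$ are nonnegative, so their averages over the good agents are at most $2+O(n^{-1/2})$. By Jensen's inequality, the average of $Z_k$ over all $k\ne i$ is at least $(1-O(n^{-1/2}))/(2e)$. Finally, (2) and (6) give
$$
v_i\cdot x_i\ge\frac g2\Big(\frac\tau4+\frac{1-O(n^{-1/2})}{2e}\Big)
\ge\frac{g(1+\tau)}{4e+O(n^{-1/2})}.
$$
This proves Theorem 1. ∎

## 5. Proof of Theorem 2

In this section and the next, we identify a mechanism with its expected allocation. We may also assume it is *anonymous*, meaning that permuting the reports permutes the bundles. Indeed, averaging a mechanism over all relabelings of the agents preserves feasibility, truthfulness and the guarantee.

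**The instance.** Fix an integer $K\ge2$. Put $\delta=1/(K+1)$, $R=K^2$ and $n'=\sum_{t=0}^KR^t$. Let $n\ge2(K+1)n'$.

For $t=0,\dots,K$, there are $R^t$ items of *level* $t$ and $R^t$ agents of *type* $t$. Type $t$ values level-$t$ items at $1$, level-$(t-1)$ items at $1+\delta$ (if $t\ge1$), and all other items at $0$. Each of the remaining $n-n'$ agents has her own extra item, which she values at $1$, and values everything else at $0$. Every agent has $o_l\le1/(K+1)$.

**The benchmark.** Let $\sigma$ match each type to its own level, and each remaining agent to her extra item. Set $p_j=1-t/K$ on level $t$, and $p_j=0$ on the extra items. For all $l$ and $j$,
$$
\frac{v_{lj}-o_l}{1-o_l}\le1+p_j-p_{\sigma(l)}.
$$
There are three cases:

- If $v_{lj}=1$, both sides equal $1$.
- If $v_{lj}=1+\delta$, the inequality says $\delta/(1-o_l)\le1/K$, which holds.
- If $v_{lj}=0$, the left side is nonpositive and the right side is nonnegative.

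Summing against any doubly stochastic matrix and applying AM–GM shows that $\sigma$ is a Nash bargaining solution. So the unique type-0 agent has benchmark utility $1$.

**The chain of misreports.** Fix the reports of all other agents. Let $z_t$ be the probability that this agent receives a level-$t$ item when she reports type $t$.

When she reports type $t\ge1$, there are $R^t+1$ identical reports. By anonymity, she then receives a level-$(t-1)$ item with probability at most $1/R$. If her true type is $t$, she must not gain by reporting type $t-1$. Therefore
$$
z_t+\frac{1+\delta}{R}\ge(1+\delta)z_{t-1}.
$$
Since $z_K\le1$, her utility in the original instance is
$$
z_0\le(1+\delta)^{-K}+K/R.
$$
This tends to $1/e$ as $K\to\infty$. The argument never required the mechanism to match every agent. ∎

The same proof works with every $o_l$ replaced by $0$. For that benchmark, with unmatched agents allowed, PA has ratio at most $e$ [1, Section 2]. So $e$ is asymptotically tight in that variant.

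## 6. Proof of Theorem 3

PA gives $\rho_n\ge1/e$ [3], so we need only the impossibility.

We again use a chain of types whose populations grow rapidly. Without unit demand, the chain must end at the supply bound of individual goods. We therefore let each step place extra value on one randomly chosen good. A one-step chain is essentially the argument behind the bound $1/2$ in [3].

We first record a way to bound PF utilities from below.

**Lemma 8.** Let $\mu>0$. Suppose the agents have disjoint sets of goods $O_a$ such that $v_a(O_a)\ge\mu$, and $v_{aj}=\max_lv_{lj}$ for every $j\in O_a$. Then every PF utility is at least $\mu$.

*Proof.* Let $x$ be a PF allocation, with utilities $u_l>0$. By first-order optimality, every good that someone values is fully allocated. Also, $x_{lj}>0$ implies $v_{lj}/u_l\ge v_{aj}/u_a$ for all $a$.

Suppose $B=\{a:u_a<\mu\}$ is nonempty. Let $a\in B$ and $j\in O_a$ with $v_{aj}>0$. Every holder $l$ of $j$ has $u_l\le u_av_{lj}/v_{aj}\le u_a$, so $l\in B$. Hence
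$$
|B|=\sum_{l\in B}\sum_j\frac{v_{lj}x_{lj}}{u_l}\ge\sum_{a\in B}\frac{v_a(O_a)}{u_a}>|B|,
$$
a contradiction. ∎

### 6.1 The random instance

Fix an integer $K\ge1$ and $\eta\in(0,1/2)$, and put $\delta=1/K$. Set $B_0=1$. Choose integers $n_1,B_1,n_2,\dots,B_{K-1},n_K$, in this order, such that
$$
n_t\ge\frac1\eta\sum_{s<t}B_s,\qquad B_t\ge\frac{Kn_t^2}{\eta}.
$$
Let $n=1+\sum_{t=1}^Kn_t$. Every sufficiently large $n$ arises by increasing $n_K$. Choose an integer $J\ge(nK)^2/\eta$.

**Goods.** The goods form levels $s=0,\dots,K-1$. Level $s$ consists of $B_s$ disjoint *blocks*, each containing $J$ goods.

**Types.** A *seed* chooses, independently for each level $s$, a uniformly random block $P_s$ of that level and a uniformly random good $j_s\in P_s$. Put $\pi_s=\mathbf 1_{P_s}/J$ and $\pi_K=0$. Define vectors
$$
\alpha_0=0,\qquad
\alpha_{t+1}=(1+\delta)\alpha_t+\delta(1-t\delta)\mathbf 1_{\{j_t\}}.
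$$
By induction, the entries of $\alpha_t$ sum to $t\delta$.

For $t=0,\dots,K$, the valuation of *type $t$* with this seed is $w_t=a_t+r_t$, where
$$
a_t=\alpha_t+(1-t\delta)\pi_t,\qquad
r_t=\sum_{s<t}(1-s\delta)\pi_s.
$$
The vector $a_t$ is nonnegative and its entries sum to $1$. For $t<K$, the valuation $w_t$ does not depend on $j_t$, and
$$
w_{t+1}\ge w_t+\delta\big(\alpha_t+(1-t\delta)\mathbf 1_{\{j_t\}}\big).\tag{7}
$$

**Agents.** There is one *special* agent, and there are $n_t$ ordinary agents of type $t$ for each $t=1,\dots,K$. All seeds are independent.

### 6.2 The special agent has a large benchmark

Give the special agent type $0$. Say that an agent of type $t$ *marks* her goods $j_s$ for $s<t$. There are at most $nK$ marks.

Let $\mathcal E$ be the event that both of the following hold:

- No good is marked twice.
- For each $t<K$, the agents of type $t$ have distinct blocks $P_t$.

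A union bound gives
$$
\Pr[\text{not }\mathcal E]\le\frac{(nK)^2}{J}+\sum_{t=1}^{K-1}\frac{n_t^2}{B_t}\le2\eta.
$$

On $\mathcal E$, let each agent own the goods she marks. If her type is $t<K$, let her also own the unmarked goods in her block $P_t$. The owned sets are disjoint, and each is worth at least $1-nK/J\ge1-\eta$ to its owner.

The owner of a level-$s$ good values it at least $(1-s\delta)/J$. No other agent has marked it, so every other agent values it at most $(1-s\delta)/J$. By Lemma 8, on $\mathcal E$ the special agent's PF utility is at least $1-\eta$.

### 6.3 Truthfulness limits her utility

Consider a truthful anonymous mechanism that guarantees a fraction $\rho$. From now on, $w_t$, $a_t$ and $r_t$ refer to the special agent's seed. Let $x^t$ be her bundle when she reports $w_t$ and the ordinary agents report their valuations. Put $W_t=\mathbb E[w_t\cdot x^t]$. Section 6.2 shows that
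$$
W_0\ge\rho(1-2\eta)(1-\eta).\tag{8}
$$

We next show that
$$
\mathbb E[r_t\cdot x^t]\le\eta\qquad\text{for all }t.\tag{9}
$$
For $t=0$ this holds because $r_0=0$. For $t\ge1$, her report and the reports of the $n_t$ ordinary type-$t$ agents are independent and identically distributed. They are also independent of all other reports. By anonymity, these $n_t+1$ agents have the same expected bundle.

So in expectation she receives at most $J\sum_{s<t}B_s/(n_t+1)\le J\eta$ units from the levels below $t$. The vector $r_t$ is supported on those levels and has entries at most $1/J$. This proves (9).

For $t<K$, condition on every random choice except the special agent's $j_t$. This determines $x^t$, while $j_t$ remains uniform in $P_t$. Hence
$$
\mathbb E[\mathbf 1_{\{j_t\}}\cdot x^t]=\mathbb E[\pi_t\cdot x^t].
$$
Applying truthfulness, then (7), then (9), we get
$$
W_{t+1}\ \ge\ \mathbb E[w_{t+1}\cdot x^t]\ \ge\ W_t+\delta\,\mathbb E[a_t\cdot x^t]\ \ge\ (1+\delta)W_t-\delta\eta.
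$$
Equivalently, $W_{t+1}-\eta\ge(1+\delta)(W_t-\eta)$.

Every entry of $x^K$ is at most $1$, so $a_K\cdot x^K\le1$. By (9), $W_K\le1+\eta$. Combining these bounds with (8),
$$
\rho(1-2\eta)(1-\eta)\le W_0\le\eta+(1+1/K)^{-K}.
$$
For fixed $K$ and $\eta$, this holds for all sufficiently large $n$. Letting $\eta\to0$ and $K\to\infty$ gives $\limsup_n\rho_n\le1/e$. ∎

## 7. Scope and remaining questions

Like [1], Theorem 1 compares utilities. One might instead ask for a constant fraction of each agent's *gain* over equal division. A standard equal-revenue argument shows that this is impossible.

**Proposition 9.** For $n=3$ and any $\rho>0$, no truthful matching mechanism always satisfies $v_i\cdot(x_i-U)\ge\rho\,v_i\cdot(x_i^*-U)$ for all $i$.

*Proof.* Let $a=(1,0,-1)$, $b=(1,-2,1)$ and $\theta\in(0,1]$. Take $v_2=v_3=a+3\cdot\mathbf 1$ and $v_1=v_2+\theta b$.

With $d=(b-3\theta a)/12$, the assignment $(U+d,\,U-d,\,U)$ has gains $(0,\theta/2,0)$. By (3), agent 2's benchmark gain is at least $\theta/6$. By symmetry, so is agent 3's.

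Let $d(\theta)=x_1-U$ under the mechanism. The gains of agents 2 and 3 sum to $-a\cdot d(\theta)$, which must therefore be at least $\rho\theta/3$. Put $V(\theta)=(a+\theta b)\cdot d(\theta)/\theta$, which is nonnegative by the guarantee for agent 1. For $\theta\le1/2$, truthfulness gives
$$
2\theta V(2\theta)\ge(a+2\theta b)\cdot d(\theta)=2\theta V(\theta)-a\cdot d(\theta).
$$
Thus $V(2\theta)\ge V(\theta)+\rho/6$. Starting from $\theta=2^{-s}$, we get $V(1)\ge s\rho/6$ for every $s$, which is impossible. ∎

Two constants remain undetermined: the asymptotic matching ratio, which lies in $[e,4e]$, and $\rho_n$ for fixed $n$. The mechanism of Section 3 solves $O(n^2)$ convex programs, and exact truthfulness assumes that they are solved exactly.
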